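\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\bZ}{\bar Z}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{\textbf{A priori Estimates Uniform in the Resistivity for Free-Boundary\\ Compressible MHD and the Vanishing Resistivity Limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a priori estimates for the free-boundary compressible inviscid resistive MHD equations, with the magnetic field vanishing on the boundary and under the Rayleigh--Taylor sign condition, that are uniform in both the magnetic diffusivity $\lambda\in[0,\infty)$ and the Mach number $\eps\in[0,1]$. The energy contains four derivatives, at most two of them normal. On the same time interval the full $H^4$ norm is $O(1+1/\lambda)$. We deduce the vanishing resistivity limit and the incompressible limit, taken separately or together, and we obtain the optimal rate $\lambda+\eps^2$ for the joint limit. An example shows that a third normal derivative cannot be bounded uniformly in $\lambda$. The key observation is that the Laplacian almost commutes with the system and its boundary conditions.
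\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study an inviscid conducting liquid which fills a moving bounded domain $\DD_t$ and obeys
\begin{equation}\label{MHD}
\begin{cases}
\rho D_tu=B\cdot\nabla B-\nabla(p+\frac12|B|^2),\\
D_t\rho+\rho\dive u=0,\qquad \eps^2p=\PP(\rho),\\
D_tB-\lambda\Delta B=B\cdot\nabla u-B\dive u.
\end{cases}
\end{equation}
Here $u,p,\rho,B$ are the velocity, pressure, density and magnetic field, $D_t$ is the material derivative, and $\lambda\ge0$ is the magnetic diffusivity. The function $\PP\in C^\infty(0,\infty)$ satisfies $\PP(1)=0$ and $\PP'>0$. The sound speed is of size $1/\eps$, where $\eps\in[0,1]$. The value $\eps=0$ forces $\rho=1$ and gives the incompressible system. The boundary moves with the fluid, and
\begin{equation}\label{BC}
p=0,\qquad B=0\qquad\text{on }\p\DD_t .
\end{equation}
With $N$ the exterior unit normal, the Rayleigh--Taylor sign condition is
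\[
a:=-\nabla_N(p+\tfrac12|B|^2)=-\nabla_Np>0\qquad\text{on }\p\DD_t.
\]

\begin{rmk}
In \cite{Z1} the constraint $\dive B=0$ is part of the system. We never use it, so our estimates hold with or without it. This is useful because \eqref{BC} gives no boundary condition for the heat equation satisfied by $\dive B$, and we do not claim that the constraint propagates when $\lambda>0$. It does hold for the ideal limits of divergence-free data.
\end{rmk}

\subsection{The equations on a fixed domain}
Let $\Omega$ be a smooth bounded domain in $\R^3$, or in $\R^2\times\T$, and let $\Gamma=\p\Omega$. Let $\eta(t,\cdot):\Omega\to\DD_t$ be the flow map, so that $\p_t\eta=u$. We regard all unknowns as functions of $(t,y)\in[0,T]\times\bar\Omega$, and then $D_t=\p_t$. We write
\[
\p=\p_y,\quad A=(\p\eta)^{-1},\quad J=\det\p\eta,\quad \nabla_i=A^l_i\p_l,\quad dx=J\,dy .
\]
The operators $\dive$, $\curl$ and $\Delta$ are formed with $\nabla$, and $dS$ is the surface measure of $\p\DD_t$. Put $h=1/(\rho\PP'(\rho))$. Then \eqref{MHD} reads $\LL(u,p,B)=0$, where
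\begin{equation}\label{L}
\begin{aligned}
\LL_1(v,q,b)&=\rho\p_tv+\nabla q+B\times\curl b,\\
\LL_2(v,q,b)&=\eps^2h\,\p_tq+\dive v,\\
\LL_3(v,q,b)&=\p_tb-\lambda\Delta b+B\dive v-B\cdot\nabla v .
\end{aligned}
\end{equation}
A \emph{smooth solution} is a solution $(\eta,u,p,B)\in C^\infty([0,T]\times\bar\Omega)$ of \eqref{MHD}--\eqref{BC} with $J>0$.

\subsection{History and background}
For the free-boundary Euler equations with vorticity, estimates under the sign condition go back to Christodoulou--Lindblad \cite{CL}. Lindblad--Luo \cite{LL} obtained estimates for a compressible liquid that are uniform in the sound speed. Hadamard well-posedness for compressible liquids was recently proved by Luo--Zhang \cite{LZ26}.

For incompressible ideal MHD, Hao--Luo \cite{HL} proved a priori estimates, and Ifrim--Pineau--Tataru--Taylor \cite{IPTT} proved sharp well-posedness. Compressible ideal MHD loses normal derivatives in general. Its free-boundary problem was solved in anisotropic spaces by Trakhinin--Wang \cite{TW}, and Lindblad--Zhang \cite{LZ} obtained estimates without loss in the spaces $H^m_*$, $m\ge8$. For a fixed wall, the case of a field vanishing on the boundary was considered by Yanagisawa \cite{Y}.

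The closest earlier work is that of Zhang \cite{Z1}, who proved $H^4$ a priori estimates for \eqref{MHD}--\eqref{BC} uniformly in $\eps$ and deduced the incompressible limit for fixed $\lambda>0$. A local well-posedness theorem in a slab followed in \cite{Z2}. These arguments use the diffusion to absorb the Lorentz force, so the constants and the time interval degenerate as $\lambda\to0$. The vanishing resistivity limit is left open in \cite{Z1,Z2} and is described as out of reach in \cite{LZ}.

Limits of vanishing dissipation with a free surface are known in the presence of viscosity. Masmoudi--Rousset \cite{MR} treated the Navier--Stokes equations in conormal spaces, and Mei--Wang--Xin \cite{MWX} treated the compressible case. Lee \cite{Lee} treated incompressible MHD with $B=0$ on the surface and with the viscosity equal to $\lambda$; see also Chen--Ding \cite{CD}. Viscosity gives the surface an extra half derivative, which is not available for \eqref{MHD}. We know of no earlier estimate for \eqref{MHD}--\eqref{BC} that is uniform in $\lambda$.

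\subsection{Higher order energy}
Let $\phi\in C^\infty(\bar\Omega)$ be positive in $\Omega$ and equal to the distance to $\Gamma$ near $\Gamma$. We write $\bZ$ for any of the fields $\phi\p_l$ and $\p_k\phi\,\p_l-\p_l\phi\,\p_k$. They generate all smooth vector fields tangent to $\Gamma$. We write $Z$ for a field $\bZ$ or for $\p_t$, and $Z^\alpha$ for a word of length $|\alpha|$ in these fields. At each fixed time, set
\[
\|f\|_k=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{L^2(\Omega)},\qquad
\|f\|_{Y^k}=\|f\|_k+\|\p f\|_{k-1},\qquad
\|f\|_*=\|f\|_2+\|\p f\|_2 .
\]
These norms include time derivatives, and $\|f\|_{Y^3}\simeq\|f\|_*+\|\p_t^3f\|_0$. The symbol $H^s$ denotes the usual spatial Sobolev space, and $|\cdot|_0$ is the norm of $L^2(\Gamma)$. Our energy is
\begin{equation}\label{E}
E=\|\p(\eta,u,p)\|_{Y^3}^2+\|\p B\|_*^2+\|(u,B)\|_4^2+\eps^2\|\p_t^4p\|_0^2+\sum_{|\alpha|=4}|N\cdot\bZ^\alpha\eta|_0^2 .
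\end{equation}
It contains at most four derivatives of the unknowns, at most two of them normal. The last term corresponds to two derivatives of the second fundamental form. We assume only that
\begin{equation}\label{H}
E(0)\le M_0,\qquad J,\ \rho,\ \rho^{-1},\ a\ \ge c_0>0\quad\text{at }t=0 .
\end{equation}

\subsection{Main results}
\noindent\textbf{A priori estimates.}
\begin{thm}\label{main}
There are $T_0,C_0>0$, depending only on $\Omega,\PP,M_0,c_0$, with the following property. For all $\lambda\in[0,\infty)$ and $\eps\in[0,1]$, every smooth solution on $[0,T]$, $T\le T_0$, that satisfies \eqref{H} obeys
\begin{equation}\label{uniform}
\sup_{[0,T]}E+\int_0^T\|\p\p_t^3B\|_0^2\,dt\le C_0,\qquad J,\ \rho,\ \rho^{-1},\ a\ \ge c_0/2 .
\end{equation}
If $\lambda>0$, then also
\begin{equation}\label{full}
\sup_{[0,T]}\|\nabla^3(u,p,B)\|_{Y^1}\le C_0\big(1+\lambda^{-1}+\|\nabla^3u(0)\|_{H^1}\big).
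\end{equation}
\end{thm}

\begin{rmk}
Estimate \eqref{full} supplies the third and fourth normal derivatives. So the $H^4$ norms bounded in \cite{Z1} stay finite on a time interval independent of $\lambda$. The auxiliary fifth order energies of \cite{Z1} are neither assumed nor estimated here. The constants involve only finitely many derivatives of $\PP$ and a lower bound for $\PP'$ on $[c_0/2,2/c_0]$, so $\PP$ may also vary with $\eps$.
\end{rmk}

\noindent\textbf{Vanishing resistivity and incompressible limits.}
\begin{thm}\label{limit}
Let $U_n=(\eta_n,u_n,p_n,B_n)$ be smooth solutions on $[0,T]$, $T\le T_0$, with parameters $(\lambda_n,\eps_n)\to(\bar\lambda,\bar\eps)$. Suppose that they satisfy \eqref{H} with the same constants, and that $\eta_n(0)=\eta_0$ is a fixed embedding of $\bar\Omega$.
\begin{enumerate}
\item[(i)] A subsequence converges in $C^1([0,T]\times\bar\Omega)$ to a solution $\bar U$ of \eqref{MHD}--\eqref{BC} with parameters $(\bar\lambda,\bar\eps)$.
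\item[(ii)] Let $\bar\lambda=0$ and $d_n=\|(\eta_n-\bar\eta,\,u_n-\bar u,\,\eps_n(p_n-\bar p),\,B_n-\bar B)\|_0$. There are $T_1,C>0$, depending only on $\Omega,\PP,M_0,c_0,\eta_0$, such that if $T\le T_1$ then, for all $n$,
\begin{equation}\label{rate}
\sup_{[0,T]}d_n\le C\big(d_n(0)+\lambda_n+|\eps_n^2-\bar\eps^2|\big).
\end{equation}
If $d_n(0)\to0$, the whole sequence converges. If $\dive B_n(0)=0$, then $\dive\bar B\equiv0$.
\item[(iii)] The rate is optimal. In the setting of (ii), along the subsequence and for large $n$, we have $\sup d_n\ge c\lambda_n$ with some $c>0$ unless $\bar B\equiv0$. If $\bar\eps=0$, we also have $\sup d_n\ge c\,\eps_n^2$ unless $\p_t\bar p\equiv0$.
\end{enumerate}
\end{thm}

\noindent\textbf{Failure of uniform bounds in standard Sobolev spaces.}
\begin{thm}\label{sharp}
Let $\Omega=\{1<y_1^2+y_2^2<2\}\times\T$ and $\eps=0$. There are $T>0$ and, for all small $\lambda>0$, smooth solutions on $[0,T]$ with $\dive B^\lambda=0$ and the following properties. They satisfy \eqref{H} uniformly in $\lambda$, and all their space-time derivatives of order at most four are uniformly bounded at $t=0$. Nevertheless
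\[
\lim_{\lambda\to0}\|B^\lambda(t)\|_{H^s}=\infty\qquad\text{for all }t\in(0,T]\text{ and all }s>5/2 .
\]
\end{thm}
Thus two is the largest number of normal derivatives that \eqref{uniform} can contain.

\begin{rmk}
Like the main theorem of \cite{Z1}, Theorems \ref{main} and \ref{limit} concern given solutions. We do not prove a general existence theorem. As in \cite{Z1}, the data are well prepared, since $E(0)$ contains time derivatives. We do not decide whether $H^s$ norms with $2<s\le5/2$ are uniformly bounded.
\end{rmk}

\subsection{Strategies and difficulties}
For $\lambda>0$, the induction equation and \eqref{BC} force $\Delta B=0$ on $\Gamma$. Ideal solutions need not satisfy this, so a weak boundary layer forms. This is the mechanism behind Theorem \ref{sharp}. We therefore take only two normal derivatives, and we never use the diffusion to control the Lorentz force.

\begin{itemize}
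\item \textbf{Commuting with $\Delta$.} Since $B=0$ on $\Gamma$, the boundary value of $\Delta p$ equals an explicit first order expression $R$. Hence $(\Delta u,\Delta p-R,\Delta B)$ solves the symmetric system \eqref{L} with \emph{homogeneous} boundary conditions. This replaces the vorticity estimate, in which a derivative is lost.
\item \textbf{Diffusion and the good unknown.} For tangential derivatives we use Alinhac's good unknown \cite{A} in conormal spaces, following \cite{MR,LZ}. The good unknown of $B$ has boundary values only in $L^2(\Gamma)$, too rough for the parabolic energy estimate. We remove them with a tangential derivative of a harmonic function. The diffusion almost annihilates this correction. The Lorentz force sees its gradient only through the weight $\phi$.
\item \textbf{Commutators in the divergence.} Those which contain too many normal derivatives, or which are paired with $\p_t^4p$, are absorbed into the velocity.
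\end{itemize}

\noindent\textbf{Outline.} Sections \ref{s2} and \ref{s3} collect commutator and elliptic estimates. Sections \ref{s4} and \ref{s5} treat tangential and normal derivatives. Theorems \ref{main}, \ref{limit} and \ref{sharp} are proved in Sections \ref{s6}, \ref{s7} and \ref{s8}. The product inequalities used throughout are in Appendix \ref{app}.

\section{Preliminaries on Lagrangian coordinates}\label{s2}
\subsection{A priori assumptions}
Fix a smooth solution satisfying \eqref{H}. Until Section \ref{s6} we assume that $T\le1$ and
\begin{equation}\label{boot}
E\le M,\qquad J,\ \rho,\ \rho^{-1},\ a\ \ge c_0/2\qquad\text{on }[0,T].
\end{equation}
Constants $C_0$ depend only on $\Omega,\PP,M_0,c_0$. Constants $K$ may also depend on $M$. Neither depends on $\lambda$, $\eps$ or $T$. A bound by $K$ at a fixed time holds with $C_0$ at $t=0$. Put $\Lambda=1+\|\p\p_t^3B\|_0$.

\begin{lem}\label{low}
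We have
\begin{equation}\label{top}
\|(\p_tu,\eps\p_tp,\rho,\p\rho,\p_t\rho)\|_{Y^3}\le K,\qquad \|\p B\|_{Y^3}\le K\Lambda,\qquad \int_0^T\Lambda^2dt\le K .
\end{equation}
There is $T(M)>0$ such that, if $T\le T(M)$, then
\begin{equation}\label{lowb}
\|(\p\eta,u,B,\rho)\|_{Y^3}+\|\p(u,p,B)\|_{Y^2}\le C_0,\qquad J,\ \rho,\ \rho^{-1},\ a\ \ge 3c_0/4 .
\end{equation}
\end{lem}
\begin{proof}
Each $Z^\alpha p$ vanishes on $\Gamma$, so Poincar\'e's inequality gives $\|p\|_{Y^3}+\eps\|p\|_4\le K$. The first two bounds in \eqref{top} then follow from \eqref{E}, $\rho=\PP^{-1}(\eps^2p)$ and Lemma \ref{prod}. For the third, $f=\p_t^2B$ vanishes on $\Gamma$, and so
\[
\|\p\p_tf\|_0^2=-\frac{d}{dt}\int_\Omega\Delta_yf\cdot\p_tf\,dy+\int_\Omega\Delta_yf\cdot\p_t^2f\,dy .
\]
Both integrals are bounded by $K$.

Each norm in \eqref{lowb} is at most $C_0$ at $t=0$. It grows at a rate at most $K\Lambda$, and $\int_0^T\Lambda\,dt\le K\sqrt T$. Finally $\p_tJ=J\dive u$, $\p_t\rho=-\rho\dive u$ and $\p_ta=\p_t|\nabla p|$ are bounded pointwise by $K$.
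\end{proof}

From now on $T\le T(M)$. A \emph{coefficient} is a smooth function $c$ of $(y,\p\eta,\rho)$; examples are $A$, $J^{\pm1}$ and $h$. By Lemmas \ref{low} and \ref{prod},
\[
\|c\|_{Y^3}\le C_0,\qquad \|\p_tc\|_{Y^3}\le K .
\]
In particular $\nabla f$ and $\p f$ have equivalent norms $\|\cdot\|_k$ for $k\le2$, $\|\cdot\|_*$, and $\|\cdot\|_{Y^k}$ for $k\le3$.

Since $B=0$ on $\Gamma$, every derivative multiplied by $B$ is tangential. Indeed $B^k\nabla_i=(B^k/\phi)A^l_i\,\phi\p_l$. By Lemma \ref{hardy} we may write this schematically as
\begin{equation}\label{con}
B\nabla=\beta\bZ,\qquad \|\beta\|_{Y^2}\le C_0,\qquad \|\beta\|_{Y^3}\le K\Lambda .
\end{equation}

\subsection{Commutators}
We use $[\p_t,\nabla_i]=-\nabla_iu^k\nabla_k$, and the fact that $[Z,\p]$ is a smooth combination of the $\p_l$.

\begin{lem}\label{comm}
For $k=|\gamma|\in\{1,2\}$,
\begin{gather}
\|[Z^\gamma,\nabla]f\|_0+\|[Z^\gamma,\Delta]f\|_{H^{-1}}\le C_0\|\nabla f\|_{k-1},\qquad
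\|[Z^\gamma,\nabla]f\|_{H^{-1}}\le C_0\|f\|_{k-1},\label{c1}\\
\|\phi[Z^\gamma,\nabla]f\|_0+\|\p_t([Z^\gamma,\nabla]f)\|_{H^{-1}}\le K\|f\|_k .\label{c2}
\end{gather}
For $|\gamma|=3$, \eqref{c1} holds with $\|\cdot\|_{Y^2}$ in place of $\|\cdot\|_{k-1}$.
\end{lem}
\begin{proof}
The expression $[Z^\gamma,\nabla]f$ is a sum of smooth multiples of terms $Z^\mu A\,\p Z^\nu f$, with $|\nu|<|\gamma|$ and $|\mu|+|\nu|\le|\gamma|$. Lemma \ref{prod}(b) gives the $L^2$ bounds. Lemma \ref{prod}(c) gives the $H^{-1}$ bounds, because $Z^\mu A\in Y^{3-|\mu|}$. For the Laplacian, write
\[
[Z^\gamma,\Delta]f=[Z^\gamma,\nabla_i]\nabla_if+\nabla_i[Z^\gamma,\nabla_i]f .
\]
For \eqref{c2}, note that $\phi\p$ is a field $\bZ$ and that $\|\p_tA\|_{Y^3}\le K$.
\end{proof}

Let $|\alpha|=4$. Put $\xi=Z^\alpha\eta$ if $Z^\alpha$ contains no time derivative, and $\xi=0$ otherwise. Define the good unknown
\[
\dot f=Z^\alpha f-\xi\cdot\nabla f,
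\]
and put $[Z^\alpha;f,g]=Z^\alpha(fg)-(Z^\alpha f)g-fZ^\alpha g$. Then $(fg)^{\textstyle\cdot}=\dot fg+f\dot g+[Z^\alpha;f,g]$.

\begin{lem}\label{good}
We have $\|(\p_tf)^{\textstyle\cdot}-\p_t\dot f\|_0\le K\|\nabla f\|_{L^\infty}$. Also $(\nabla_if)^{\textstyle\cdot}=\nabla_i\dot f+\CC_i(f)$, where
\[
\|\CC(f)\|_0\le K\|\p f\|_{Y^3},\qquad \|\CC(f)\|_{H^{-1}}\le K\|f\|_{Y^3}.
\]
\end{lem}
\begin{proof}
The first difference equals $\p_t\xi\cdot\nabla f+\xi\cdot[\p_t,\nabla]f$, and $\|\p_t\xi\|_0\le\|u\|_4$. Applying $Z^\alpha$ to $\p_lf=\p_l\eta^k\nabla_kf$ gives
\[
\CC_i(f)=A^l_i\Big([Z^\alpha,\p_l]f-\big([Z^\alpha,\p_l]\eta+\p_l(Z^\alpha\eta-\xi)\big)\cdot\nabla f-[Z^\alpha;\p_l\eta^k,\nabla_kf]\Big).
\]
The function $Z^\alpha\eta-\xi$ is either zero or a third order derivative $Z^\gamma u$. So the factor in front of $\nabla f$ is bounded by $K$ in $L^2$, and Lemma \ref{prod}(b) gives the $L^2$ estimate.

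For the $H^{-1}$ estimate, the first term involves only $\p Z^\gamma f$ with $|\gamma|\le3$. The second term, and the terms $Z^3\p\eta\,Z\nabla f$ and $Z^2\p\eta\,Z^2\nabla f$, are covered by the first inequality of Lemma \ref{prod}(c). In $Z\p\eta\,Z^3\nabla f$, the factor $Z\p\eta\in Y^2$ is a multiplier of $H^{-1}$. Lemma \ref{comm} gives $\|Z^3\nabla f\|_{H^{-1}}\le C_0\|f\|_{Y^3}$.
\end{proof}

\section{Elliptic estimates}\label{s3}
The first estimate below is a version of \cite[Lemma 5.5]{CL}.

\begin{lem}\label{hodge}
For a vector field $X$, a function $f$ and $k\le2$,
\begin{align}
\|\p X\|_k&\le C_0\big(\|\dive X\|_k+\|\curl X\|_k+\|\bZ X\|_k\big),\label{h1}\\
\|\p^2f\|_2&\le C_0\big(\|\Delta f\|_2+\|f\|_4+\|\p f\|_{Y^2}\big).\label{h2}
\end{align}
\end{lem}
\begin{proof}
Near $\Gamma$ let $n=\nabla\phi/|\nabla\phi|$. Derivatives $\nabla_\tau$ with $\tau\perp n$ are combinations of the fields $\bZ$. Up to such derivatives, $\tau\cdot\nabla_nX$ is a component of $\curl X$, and $n\cdot\nabla_nX$ is $\dive X$. Away from $\Gamma$ every derivative is a combination of the $\bZ$. Thus $\p X$ is a linear combination of $\dive X$, $\curl X$ and $\bZ X$, with coefficients in the above sense. This gives \eqref{h1}.

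Now take $X=\nabla f$. Since $\bZ A$ lies in the algebra $Y^2$,
\[
\|\p^2f\|_2\le C_0\|\nabla f\|_*\le C_0\big(\|\Delta f\|_2+\|\p\bZ f\|_2+\|\p f\|_{Y^2}\big).
\]
Apply Lemma \ref{hardy}(b) to $Z^\gamma f$, $|\gamma|\le2$, and absorb the small term.
\end{proof}

\begin{lem}[Divergence corrector]\label{corr}
Given $G$, there is a vector field $W$ with $\dive W=G$ and
\[
\|W\|_0+\|\phi\p W\|_0+\|\p_tW\|_0\le K\big(\|\phi G\|_0+\|\p_tG\|_{H^{-1}}\big),\qquad |W|_0\le C_0\|G\|_0 .
\]
Moreover $\|W\|_0\le C_0\|\phi G\|_0$.
\end{lem}
\begin{proof}
Solve $\Delta_y\theta=JG$ with $\theta|_\Gamma=0$, and put $W^i=J^{-1}\p_l\eta^i\,\p_l\theta$. Piola's identity $J\dive W=\p_l(JA^l_iW^i)$ gives $\dive W=G$.

By Lemma \ref{hardy}(a), $\|\theta\|_{H^1}\le C_0\|\phi G\|_0$. The $H^2$ estimate for $\phi\theta$ then gives $\|\phi\p^2\theta\|_0\le C_0\|\phi G\|_0$. Also $\|\p_t\theta\|_{H^1}\lesssim\|\p_t(JG)\|_{H^{-1}}$ and $|\p\theta|_0\lesssim\|JG\|_0$. It remains to note that $J$ and $\p_tJ$ are multipliers of $H^{-1}$, and that $J^{-1}\p\eta$ and its derivatives $Z(J^{-1}\p\eta)$ are bounded.
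\end{proof}

\begin{lem}[Lifting the boundary value of $\dot B$]\label{lift}
Let $|\alpha|=4$ and let $Z^\alpha$ contain no time derivative. There is $\psi$ with $\psi=\xi\cdot\nabla B$ on $\Gamma$ and
\[
\|\psi\|_0\le C_0,\qquad \|\p_t\psi\|_0+\|\phi\p\psi\|_0+\|\Delta\psi\|_{H^{-1}}\le K\|\p B\|_{Y^3}.
\]
\end{lem}
\begin{proof}
Write $Z^\alpha=\bZ\bZ^\gamma$ and $\chi=\bZ^\gamma\eta$. Then $\|\chi\|_{H^1}\le C_0$ and $\|\p_t\chi\|_{H^1}\le K$. Put
\[
g=\chi\cdot\nabla B,\qquad r=\chi\cdot\bZ\nabla B,
\]
so that $\bZ g=\xi\cdot\nabla B+r$. Elements of $Y^2$ are multipliers of $H^1$. This and \eqref{emb} give
\[
\|g\|_{H^1}+\|r\|_0\le C_0\|\p B\|_{Y^2},\qquad
\|\p_tg\|_{H^1}+\|r\|_{H^1}+\|\p_tr\|_0\le K\|\p B\|_{Y^3}.
\]

Let $\tilde g$ solve $\Delta\tilde g=0$ with $\tilde g=g$ on $\Gamma$. This is the equation $\p_k(m^{kl}\p_l\tilde g)=0$, where $m^{kl}=JA^k_iA^l_i$ is uniformly elliptic and $|\p_tm|\le K$. The $H^1$ estimates for this equation and for its time derivative give
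\[
\|\tilde g\|_{H^1}\le C_0\|g\|_{H^1},\qquad \|\p_t\tilde g\|_{H^1}\le K\|\p B\|_{Y^3}.
\]

Set $\psi=\bZ\tilde g-r$. It has the required boundary value because $\bZ$ is tangent to $\Gamma$. The bounds for $\psi$ and $\p_t\psi$ follow at once. Next, $\Delta\psi=[\Delta,\bZ]\tilde g-\Delta r$ is bounded in $H^{-1}$ by Lemma \ref{comm}. Finally, testing $\Delta\psi$ against $\phi^2\psi$ gives $\|\phi\nabla\psi\|_0\le C_0(\|\Delta\psi\|_{H^{-1}}+\|\psi\|_0)$.
\end{proof}

\begin{lem}\label{sqrt}
For every $\lambda\ge0$ we have $\lambda\|\p B\|_{Y^3}^2\le K$.
\end{lem}
\begin{proof}
The induction equation gives $\|\lambda\Delta B\|_3\le K$. Since also $\|\Delta B\|_2\le K$, we have $\lambda\|\Delta B\|_2^2\le K$. For $|\gamma|\le3$,
\[
\int|\nabla Z^\gamma B|^2dx=-\int Z^\gamma B\cdot\big(Z^\gamma\Delta B-[Z^\gamma,\Delta]B\big)dx .
\]
By Lemma \ref{comm} this gives $\lambda\|\nabla B\|_0^2\le K$ and
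\[
\lambda\|\nabla B\|_k^2\le K+K\lambda\|\nabla B\|_{k-1}^2\quad(k=1,2),\qquad
\lambda\|\nabla B\|_3^2\le K+K\lambda\|\nabla B\|_{Y^2}^2 .
\]
By \eqref{h1}, $\|\p\nabla B\|_{k-1}\le C_0(\|\Delta B\|_2+\|\nabla B\|_k)$ for $k=2,3$. These inequalities bound $\sqrt\lambda\,\nabla B$ successively in $\|\cdot\|_1$, $\|\cdot\|_2$, $Y^2$, $\|\cdot\|_3$ and $Y^3$.
\end{proof}

\section{Energy estimates}\label{s4}
\subsection{The linear estimate}
For $V=(v,q,b)$ put $e=\frac12\int(\rho|v|^2+\eps^2hq^2+|b|^2)\,dx$.

\begin{lem}\label{lin}
Suppose that $\lambda b=0$ on $\Gamma$ and $\LL_3V=F+\lambda F'$. Then
\[
\frac{de}{dt}+\frac\lambda2\int|\nabla b|^2dx+\int_\Gamma q\,v\cdot N\,dS
\le Ke+K\sqrt e\,\big(\|\LL_1V\|_0+\|F\|_0\big)+\int q\,\LL_2V\,dx+C_0\lambda\|F'\|_{H^{-1}}^2 .
\]
\end{lem}
\begin{proof}
Integrate $v\cdot\LL_1V+q\LL_2V+b\cdot\LL_3V$. The pressure terms give the boundary integral. The magnetic terms add up to
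\[
B^k\nabla_i(v^ib^k)-B\cdot\nabla(v\cdot b).
\]
Since $B=0$ on $\Gamma$ and $\nabla B$ is bounded, their integral is $O(Ke)$. The time derivatives of $\rho J$, $hJ$ and $J$ are bounded. The term $\lambda\int F'\cdot b\,dx$ is handled by the Poincar\'e and Young inequalities.
\end{proof}

We record the effect of the two corrections. Let $W$ be given by Lemma \ref{corr}. Replacing $v$ by $v-W$ subtracts $G$ from $\LL_2V$. By \eqref{con}, it changes $\LL_1V$ and $F$ in $L^2$ by at most
\begin{equation}\label{cost}
K(\|\p_tW\|_0+\|\phi\p W\|_0).
\end{equation}
Replacing $b$ by $b+\psi$ adds $B\times\curl\psi$ to $\LL_1V$, adds $\p_t\psi$ to $F$, and adds $-\Delta\psi$ to $F'$.

\subsection{Tangential estimates}
\begin{prop}\label{tan}
On $[0,T]$,
\[
\|(u,B)\|_4^2+\eps^2\|\p_t^4p\|_0^2+\sum_{|\alpha|=4}|N\cdot\bZ^\alpha\eta|_0^2\le C_0+K\sqrt T .
\]
\end{prop}
\begin{proof}
By \eqref{lowb} it is enough to consider $|\alpha|=4$. Apply the operation $f\mapsto\dot f$ to $\LL(u,p,B)=0$. Each product in this system has two factors. The first is one of $\rho,h,B$, which are bounded by $K$ in $Y^3$ and in $\|\cdot\|_4$. The second is one of $\p_tu,\eps^2\p_tp,\nabla u,\nabla B$, which are bounded by $K$ in $L^\infty$ and by $K\Lambda$ in $Y^3$. For $\eps^2\p_tp$ both bounds improve to $\eps K$.

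Lemmas \ref{good} and \ref{prod}(b) therefore give, for $\dot U=(\dot u,\dot p,\dot B)$,
\[
\|\LL_1\dot U\|_0\le K\Lambda,\qquad \LL_2\dot U=G+\eps G',\qquad \LL_3\dot U=F+\lambda F',
\]
where
\[
G=-\CC_i(u^i),\qquad F'=\nabla_i\CC_i(B)+\CC_i(\nabla_iB),\qquad \|G\|_0+\|G'\|_0+\|F\|_0\le K .
\]
By Lemmas \ref{good} and \ref{sqrt}, $\lambda\|F'\|_{H^{-1}}^2\le K\lambda\|\p B\|_{Y^3}^2\le K$. In each case below we have $e\le K$ and $e(0)\le C_0$.

\emph{Case 1: $Z^\alpha$ contains no time derivative.} Apply Lemma \ref{lin} to $V=(\dot u,\dot p,\dot B+\psi)$. The last component vanishes on $\Gamma$. By Lemmas \ref{lift} and \ref{sqrt}, the new source terms satisfy $\|\LL_1V\|_0+\|F\|_0\le K\Lambda$ and $\lambda\|F'\|_{H^{-1}}^2\le K$. Since $\|\dot p\|_0\le K$, we also have $\int\dot p\,\LL_2V\,dx\le K$.

Put $\sigma=\xi\cdot N$. On $\Gamma$ we have $\nabla p=-aN$ and $\p_tN_i=-\nabla_iu^kN_k+\mu N_i$, where $\mu=N^iN_k\nabla_iu^k$. Hence
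\[
\dot p=a\sigma,\qquad \dot u\cdot N=\p_t\sigma-\mu\sigma .
\]
The quantities $\mu$, $\p_ta$ and $|\sigma|_0$ are bounded by $K$, and so is the logarithmic time derivative of $dS$. Therefore
\[
\frac{d}{dt}\Big(e+\frac12\int_\Gamma a\sigma^2dS\Big)\le K\Lambda .
\]
Integrate in time. Since $\|\psi\|_0+\|\xi\cdot\nabla(u,B)\|_0\le C_0$, we obtain the bound for $Z^\alpha(u,B)$ and for $\sigma$.

\emph{Case 2: $Z^\alpha$ contains both time and space derivatives.} Now $\xi=0$, so $\dot p$ and $\dot B$ vanish on $\Gamma$. Again $\|\dot p\|_0\le K$. Lemma \ref{lin} gives $de/dt\le K\Lambda$.

\emph{Case 3: $Z^\alpha=\p_t^4$.} Again $\dot p$ and $\dot B$ vanish on $\Gamma$. But only $\eps\dot p$ is controlled, so we must remove $G$. Here
\[
G=-\sum_{j=1}^4\binom4j\p_t^jA^l_i\,\p_l\p_t^{4-j}u^i,
\]
and we claim that $\|\p_tG\|_{H^{-1}}\le K$. The terms of $\p_tG$ are $\p_t^jA\,\p\p_t^{5-j}u$ with $1\le j\le5$.
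\begin{itemize}
\item For $j=2,3,4$ they are bounded in $L^2$ by $\|\p_tA\|_{Y^3}\|\p u\|_{Y^3}$.
\item For $j=1$, use Lemma \ref{prod}(c) with $\p_tA\in Y^2$ and $\p_t^4u\in L^2$.
\item For $j=5$, differentiate $\p_tA=-A\,\p u\,A$ four times. This gives $\p_t^5A=-A\,\p\p_t^4u\,A$ up to terms bounded by $K$ in $L^2$. Since $A,\p u\in Y^2$, Lemma \ref{prod}(c) applies again.
\end{itemize}
Let $W$ be the corrector for $G$. Then \eqref{cost} is at most $K$, and $\|W(t)\|_0\le C_0+KT$. Lemma \ref{lin} for $(\dot u-W,\dot p,\dot B)$ gives $de/dt\le K\Lambda$. This completes the proof.
\end{proof}

\section{Control of the normal derivatives}\label{s5}
Taking the divergence of the momentum equation gives
\begin{equation}\label{wave}
\Delta p=R-\rho\,\p_t\dive u+B\cdot\curl\curl B,\qquad
R:=-\nabla\rho\cdot\p_tu-\rho\nabla_iu^k\nabla_ku^i-|\curl B|^2 .
\end{equation}
By Lemmas \ref{low} and \ref{prod}(a), $\|R\|_{Y^2}\le C_0$ and $\|R\|_{Y^3}\le K\Lambda$. Define
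\[
\hat V=(\hat v,\hat q,\hat b)=(\Delta u,\ \Delta p-R,\ \Delta B).
\]

\begin{lem}\label{hat}
On $\Gamma$ we have $\hat q=0$ and $\lambda\hat b=0$. Moreover,
\[
\|\hat V\|_2\le K,\qquad \|\LL\hat V\|_2+\|\nabla\hat q\|_1\le K\Lambda .
\]
\end{lem}
\begin{proof}
On $\Gamma$ we have $B=0$ and $\dive u=-\eps^2h\p_tp=0$ at all times. So \eqref{wave} gives $\hat q=0$, and the induction equation gives $\lambda\hat b=0$. The bound for $\hat V$ follows from \eqref{boot}.

The operator $\Delta$ commutes with $\nabla$, and $[\Delta,\p_t]f=\Delta u\cdot\nabla f+2\nabla_ku^i\nabla_i\nabla_kf$. Hence $\LL(\Delta u,\Delta p,\Delta B)$ is a sum of terms $cf\nabla f'$ and $cff'f''$. Here $c$ is a coefficient and $f,f',f''$ belong to the list
\[
\nabla u,\quad\nabla p,\quad\nabla B,\quad\nabla\rho,\quad\p_tu,\quad\eps\p_tp .
\]
Each member of the list satisfies $\|f\|_{Y^3}\le K\Lambda$ and $\|f\|_{Y^2}+\|\nabla f\|_2\le K$. By Lemma \ref{prod}(a), these terms are bounded by $K\Lambda$ in $\|\cdot\|_2$. The same bound holds for $\LL(0,R,0)=(\nabla R,\eps^2h\p_tR,0)$.

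Finally $\nabla\hat q=\LL_1\hat V-\rho\p_t\hat v-B\times\curl\hat b$. By \eqref{con}, this is bounded by $K\Lambda$ in $\|\cdot\|_1$.
\end{proof}

\begin{prop}\label{nor}
On $[0,T]$ we have $\|\Delta(u,B)\|_2^2\le C_0+K\sqrt T$.
\end{prop}
\begin{proof}
Let $|\gamma|=k\le2$. The boundary conditions of Lemma \ref{hat} also hold for $Z^\gamma\hat V$. We estimate the terms of the commutator $[\LL,Z^\gamma]\hat V$.
\begin{itemize}
\item The terms $[Z^\gamma,\rho]\p_t\hat v$ and $\eps^2[Z^\gamma,h]\p_t\hat q$ are bounded by $K$ in $L^2$, by Lemma \ref{prod}(b).
\item By \eqref{con}, the magnetic terms have the form $[Z^\gamma,\beta\bZ](\hat v,\hat b)$. They are bounded in $L^2$ by $\|\beta\|_{Y^3}\|\hat V\|_2\le K\Lambda$.
\item By \eqref{c1} and Lemma \ref{hat}, $\|[Z^\gamma,\nabla]\hat q\|_0\le K\Lambda$.
\item The term $G=-[Z^\gamma,\nabla_i]\hat v^i$ contains three normal derivatives of $u$. However, \eqref{c2} gives $\|\phi G\|_0+\|\p_tG\|_{H^{-1}}\le K$. For its corrector $W$, the quantity \eqref{cost} is at most $K$, and $\|W(t)\|_0\le C_0+KT$.
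\item The diffusion contributes $\lambda F'$ with $F'=[Z^\gamma,\Delta]\hat b$. By \eqref{c1}, $\|F'\|_{H^{-1}}\le C_0\|\nabla\hat b\|_{k-1}$.
\end{itemize}
Apply Lemma \ref{lin} to $(Z^\gamma\hat v-W,\,Z^\gamma\hat q,\,Z^\gamma\hat b)$. There is no boundary term. Since $\|Z^\gamma\hat q\|_0\le K$, the term involving $\LL_2$ is at most $K\Lambda$.

Put $D_k=\lambda\int_0^T\|\nabla\hat b\|_k^2\,dt$ and $D_{-1}=0$. Integrate in time, sum over $|\gamma|\le k$, and use \eqref{c1} to interchange $\nabla$ and $Z^\gamma$. We obtain
\[
\sup_{[0,T]}\|(\hat v,\hat b)\|_k^2+D_k\le C_0+K\sqrt T+C_0D_{k-1},\qquad k=0,1,2 .
\]
The claim follows by induction on $k$.
\end{proof}

\section{Summary of the estimates}\label{s6}
\subsection{Proof of the uniform bound \eqref{uniform}}
Decrease $T(M)$ so that $K\sqrt T\le1$ in Propositions \ref{tan} and \ref{nor}. Together with \eqref{h2} and \eqref{lowb}, they give
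\[
\|\p\eta\|_{Y^3}+\|(u,B)\|_4+\|\p(u,B)\|_*+\eps\|\p_t^4p\|_0+\sum_{|\alpha|=4}|N\cdot\bZ^\alpha\eta|_0\le C_0 .
\]
It remains to bound $\|\p p\|_{Y^3}$ and $\|\p\p_t^3u\|_0$.

First, $\|B\times\curl B\|_{Y^3}\le C_0$. The norm $\|\cdot\|_*$ is bounded by Lemma \ref{prod}(a). In $\p_t^3(B\times\curl B)$, Lemmas \ref{prod}(b) and \ref{comm} bound every term except $B\nabla\p_t^3B$. That term equals $\beta\bZ\p_t^3B$ and is bounded by $C_0\|B\|_4$.

The momentum equation and Lemma \ref{prod}(b) now give $\|\nabla p\|_3+\|\p p\|_3\le C_0$. By Poincar\'e's inequality, $\eps\|\p_tp\|_3+\|\p_tp\|_{Y^2}\le C_0$. Hence
\[
\|\p_t\dive u\|_2\le\|\eps^2h\p_tp\|_3\le C_0,
\]
and \eqref{wave} gives $\|\Delta p\|_2\le C_0$. By \eqref{h1} with $X=\nabla p$, we get $\|\nabla p\|_{Y^3}\le C_0$. Finally $\p_tu=-\rho^{-1}(\nabla p+B\times\curl B)$ is bounded by $C_0$ in $Y^3$, and this controls $\p\p_t^3u$.

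Thus \eqref{boot} and $T\le T(M)$ imply $E\le C_0$ and $J,\rho,\rho^{-1},a\ge3c_0/4$, with $C_0$ independent of $M$. Choose $M=2\max(C_0,M_0)$ and $T_0=T(M)$. Continuity in time and \eqref{top} give \eqref{uniform}. From now on we may take $K=C_0$. \qed

\subsection{Proof of the $H^4$ bound \eqref{full}}
By \eqref{con}, the functions $\nabla(B\nabla B)$ and $\nabla(B\nabla u)$ are bounded in $Y^2$. The momentum and induction equations then give, for every $\lambda\ge0$,
\begin{equation}\label{p3}
\|\nabla^2(p,\rho)\|_{Y^2}\le C_0,\qquad \lambda\|\nabla\Delta B\|_1+\lambda\|\nabla^2\Delta B\|_1\le C_0 .
\end{equation}
Let $\lambda>0$ and $\Theta=1+\lambda^{-1}$.

\emph{The magnetic field.} Apply \eqref{h1} to the gradients of the components of $\nabla B$, and then of $\nabla^2B$. This gives $\|\nabla^3B\|_1+\|\nabla^4B\|_0\le C_0\Theta$.

For $X$ vanishing on $\Gamma$ we have $\int|\nabla X|^2dx=\int(|\dive X|^2+|\curl X|^2)\,dx$. Take $X=\phi\nabla f$, with $f$ a component of $\nabla^3B$. Then
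\[
\|\phi\nabla^5B\|_0\le C_0\big(\|\phi\nabla^3\Delta B\|_0+\|\nabla^4B\|_0\big)\le C_0\Theta .
\]
It follows that $\mathcal F=\rho^{-1}B\times\curl B$ satisfies $\|\nabla^j\mathcal F\|_0\le C_0\Theta$ for $j\le4$. Here $\nabla^2B\,\nabla^3B$ is estimated by \eqref{emb}, and $B\nabla^4\rho$ by \eqref{con} and \eqref{p3}.

\emph{The velocity.} Put $\omega=\curl u$ and $w=\|\nabla^2\omega\|_0+\|\nabla^3\omega\|_0$. From $\dive u=-\eps^2h\p_tp$ and \eqref{p3},
\[
\|\nabla^2\dive u\|_1\le C_0,\qquad \|\nabla^3\dive u\|_0\le C_0(1+\|\nabla^3u\|_0).
\]
Since $\nabla\rho\times\nabla p=0$, we have $\p_t\omega=\omega\cdot\nabla u-\omega\dive u-\curl\mathcal F$. So $\p_t\nabla^j\omega+\nabla^j\curl\mathcal F$ is a sum of products $\nabla^iu\,\nabla^{j+2-i}u$ with $1\le i\le j+1$. By \eqref{emb},
\[
\|\p_t\nabla^2\omega\|_0\le C_0(\Theta+\|\nabla^3u\|_0),\qquad \|\p_t\nabla^3\omega\|_0\le C_0(\Theta+\|\nabla^3u\|_{H^1}).
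\]
Now \eqref{h1} bounds successively $\|\nabla^3u\|_0$, $\|\nabla^3u\|_1$ and $\|\nabla^4u\|_0$ by $C_0(\Theta+w)$. Hence $w'\le C_0(\Theta+w)$, and Gr\"onwall's inequality gives \eqref{full} for $u$.

\emph{The pressure.} The bound for $\nabla^3p$ is in \eqref{p3}. For the last derivative use $\nabla^4p=-\nabla^3(\rho\p_tu+\rho\mathcal F)$. This completes the proof of Theorem \ref{main}. \qed

\section{The vanishing resistivity and incompressible limits}\label{s7}
\subsection{Compactness}
By \eqref{emb}, $\|Zf\|_{L^\infty}\lesssim\|f\|_*$. In collar coordinates $(y',z)$ with $z=\phi$, the norm $\|f\|_*$ also bounds $\p_zf$ in $L^2_zH^2_{y'}\subset L^2_zL^\infty_{y'}$. So a bound on $\sup_t\|f\|_*$ gives a bound in $C^{1/2}([0,T]\times\bar\Omega)$.

We apply this to $f=\p U_n$. Also $\p_t^2U_n$ is bounded in $H^2\subset L^\infty$. Hence $U_n$ is bounded in $C^{1,1/2}([0,T]\times\bar\Omega)$. By \eqref{p3}, $\nabla p_n$ and $\p_tp_n$ are uniformly Lipschitz. A subsequence converges in $C^1$, and we may pass to the limit in \eqref{MHD}, using the divergence form of $\Delta$. This proves (i).

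If $\bar\lambda=0$, the induction equation gives $\p_t(\bar J\bar A^l_i\bar B^i)=0$. So $\bar J\dive\bar B=\p_l(\bar J\bar A^l_i\bar B^i)$ is independent of time, which proves the last assertion of (ii).

\subsection{The rate of convergence}
We compare the two solutions in Eulerian variables, in the spirit of the distance functionals of \cite{IPTT,LZ26}. Drop the index $n$, and put $\delta=\lambda+|\eps^2-\bar\eps^2|$.

For $t\le T_1$, both $\eta$ and $\bar\eta$ are $O(T_1)$-close to $\eta_0$ in $C^1$. So they are uniformly bi-Lipschitz embeddings if $T_1$ is small. As functions of $(t,x)$, the limits satisfy $\bar u,\bar B\in C^{1,1/2}$ and $\bar p\in C^{1,1}$. Extend them beyond $\bar\DD_t=\bar\eta(t,\bar\Omega)$ with the same regularity, by Whitney's theorem \cite[Ch.~VI]{St}. Put $\bar\rho=\PP^{-1}(\bar\eps^2\bar p)$, $\bar h=h(\bar\rho)$, and let $\bar D_t$ be the material derivative along $\bar u$.

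Let $r_1,r_2,r_3$ be the residuals of the extensions in the three equations \eqref{L}, with parameters $(0,\bar\eps)$. They are of class $C^{1/2}$ and vanish on $\bar\DD_t$. Below, all barred functions are evaluated at $x=\eta(t,y)$. Set
\[
V=(v,q,b)=(u-\bar u,\ p-\bar p,\ B-\bar B),\qquad \sigma=q|_\Gamma=-\bar p|_\Gamma .
\]
Note that $\sigma=0$ at $t=0$. Let $\LL_3^0$ denote $\LL_3$ without the diffusion term. Then
\begin{equation}\label{diff}
\begin{aligned}
\LL_1V&=-r_1-(\rho-\bar\rho)\bar D_t\bar u-\rho\,v\cdot\nabla\bar u-b\times\curl\bar B,\\
\LL_2V&=-r_2-\eps^2h\,v\cdot\nabla\bar p-\eps^2(h-\bar h)\bar D_t\bar p+G,\qquad G=-(\eps^2-\bar\eps^2)\bar h\bar D_t\bar p,\\
\LL^0_3V&=\lambda\Delta B-r_3-v\cdot\nabla\bar B-b\dive\bar u+b\cdot\nabla\bar u .
\end{aligned}
\end{equation}
Here $|\rho-\bar\rho|+|h-\bar h|\le C(\eps^2|q|+\delta)$, and $\|\lambda\Delta B\|_0\le C\delta$ by \eqref{uniform}. The function $G$ is Lipschitz with norm at most $C\delta$. So its corrector satisfies
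\[
\|W\|_0+\|\p_tW\|_0+\|\phi\p W\|_0+|W|_0\le C\delta .
\]

\emph{The residuals.} Let $\bar d$ be the distance from $\eta(t,y)$ to $\p\bar\DD_t$, and let $S=\{y:\eta(t,y)\notin\bar\DD_t\}$. For small $T_1$, the set $S$ lies in a thin collar of $\Gamma$. By the sign condition, in that collar $\p_z\bar p\ge c$ and $|\bar p|\ge c\bar d$, and $\bar p<0$ on $S$. Therefore
\[
c(z+\bar d)\le\sigma(y')\qquad\text{on }S .
\]
On $S$ this gives $|r_j|\le C\sigma^{1/2}$ and $|q|\le C\sigma$, and $S$ has thickness at most $C\sigma$. Hence
\[
\sum_j\|r_j\|_0^2+\int|q\,r_2|\,dx\le C|\sigma|_0^2 .
\]

\emph{The boundary term.} Let $\bar a=-N\cdot\nabla\bar p$, and let $\nabla_\Gamma$ be the surface gradient on $\p\DD_t$. Then $\bar a\ge c$, and $\nabla\bar p=-\bar aN-\nabla_\Gamma\sigma$. Since $\p_t\sigma=-\bar D_t\bar p-v\cdot\nabla\bar p$, we get
\[
\sigma\,v\cdot N=\bar a^{-1}\Big(\tfrac12(\p_t-v\cdot\nabla_\Gamma)\sigma^2+\sigma\bar D_t\bar p\Big).
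\]
The function $\bar D_t\bar p$ is Lipschitz and vanishes on $\p\bar\DD_t$. So $|\bar D_t\bar p|\le C\bar d\le C|\sigma|$ on $\Gamma$. The functions $\bar a$, $N$ and $v$ are Lipschitz on $[0,T]\times\Gamma$. Integrating by parts on the closed surface gives
\[
\int_\Gamma q\,v\cdot N\,dS=\frac12\frac d{dt}\int_\Gamma\bar a^{-1}\sigma^2dS+O(|\sigma|_0^2).
\]

Now apply Lemma \ref{lin}, without diffusion, to $(v-W,q,b)$. Its proof then needs only $H^1$ regularity and no boundary condition on $b$. For $\mathcal E=e+\frac12\int_\Gamma\bar a^{-1}\sigma^2dS$ we obtain $\mathcal E'\le C(\mathcal E+\delta^2)$. Therefore
\[
\|(v,\eps q,b)\|_0\le C(d(0)+\delta).
\]
Since the extensions are Lipschitz, $|\p_t(\eta-\bar\eta)|\le|v|+C|\eta-\bar\eta|$. Also $(v,q,b)$ differs from the difference of the Lagrangian unknowns by $O(|\eta-\bar\eta|)$. This proves \eqref{rate}.

If $d_n(0)\to0$, all subsequential limits have the same $\eta,u,B,\rho$. By the momentum equation and \eqref{BC}, they also have the same $p$. This proves (ii).

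\subsection{Optimality}
Let $\chi(t,x)$ be smooth, with compact support in the interior of the limiting space-time domain. For large $n$ its support also lies in the $n$-th domain, and the residuals vanish on it. Test the third equation of \eqref{diff} against $\chi$ and integrate by parts. This gives
\[
\lambda_n\Big|\iint B_n\cdot\Delta\chi\,dx\,dt\Big|\le C_\chi\sup d_n .
\]
Suppose $\bar B\not\equiv0$. Since $\bar B$ vanishes on the boundary, it is not harmonic at all times. So we can choose $\chi$ with $\iint\bar B\cdot\Delta\chi\neq0$, and the first lower bound follows.

If $\bar\eps=0$, then $\dive v=-\eps_n^2h(\rho_n)\p_tp_n$ on the support of $\chi$. Testing this identity in the same way gives the second lower bound. \qed

\section{Solutions with a boundary layer}\label{s8}
We prove Theorem \ref{sharp}. Use cylindrical coordinates $(r,\vartheta,x_3)$, and put $\zeta=y_1^2+y_2^2\in[1,2]$. Let $m(t)$ solve
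\[
m''\log\frac{2+m}{1+m}=\frac{2+(m')^2/2}{(1+m)(2+m)},\qquad m(0)=m'(0)=0,
\]
on a small interval $[-T,T]$. Then $0<m(t)\le Ct^2$ for $0<|t|\le T$. Set
\[
u=\frac{m'}{2r}e_r+\frac1re_\vartheta,\qquad P=-\frac{m''}2\log r-\frac{1+(m')^2/4}{2r^2}+k(t).
\]
This pair solves the incompressible Euler equations, and particles move by $r^2=\zeta+m(t)$. The equation for $m$ says that $k(t)$ can be chosen so that $P=0$ on both components of the boundary. Since $\Delta P=-2(1+(m')^2/4)r^{-4}<0$, Hopf's lemma gives the sign condition.

Take $B=b(t,\zeta)e_3$ and $p=P-b^2/2$. Then $\dive B=0$ and $B\cdot\nabla B=B\cdot\nabla u=0$. So \eqref{MHD}--\eqref{BC} reduces to
\[
\p_tb=\lambda\Delta b=4\lambda\,\p_\zeta\big((\zeta+m)\p_\zeta b\big),\qquad b=0\ \text{ at }\zeta=1,2 .
\]
Let $b_*$ be a Dirichlet eigenfunction, $4(\zeta b_*')'=-\nu b_*$. At the endpoints, $\zeta b_*''=-b_*'\ne0$. For $0<\lambda\le T$, let $b^\lambda=e^{-\lambda\nu t}b_*+w$, where $w$ has zero boundary values and solves
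\[
\p_tw-4\lambda\,\p_\zeta\big((\zeta+m)\p_\zeta w\big)=4\lambda\,m\,e^{-\lambda\nu t}b_*'',\qquad w|_{t=-\lambda}=0 .
\]
Then $b^\lambda$ is a smooth solution on $[0,T]$. By the maximum principle, $|w|\le C\lambda$ for $t\le T$, and $|w|\le C\lambda^4$ for $|t|\le\lambda$.

In the variables $(t/\lambda,\zeta/\lambda)$, and for $|t|\le\lambda$, the equation for $w$ is uniformly parabolic with uniformly smooth coefficients. Its right side is $O(\lambda^4)$ together with all derivatives. Local Schauder estimates up to the lateral boundary give
\[
|\p_t^j\p_\zeta^kw(0,\cdot)|\le C\lambda^{4-j-k}.
\]
So all derivatives of order at most four are uniformly bounded at $t=0$, and \eqref{H} holds uniformly.

Fix $t\in(0,T]$ and $s>5/2$. We have $b^\lambda(t)\to b_*$ uniformly, and $\Delta b^\lambda(t)=0$ on $\Gamma$. Suppose that $b^\lambda(t)$ were bounded in $H^s$ along a sequence $\lambda\to0$. By weak continuity of the trace, $\Delta b_*$ would vanish on $\Gamma$ at time $t$. But there $\Delta b_*=4m(t)b_*''\ne0$. \qed

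\appendix
\section{Appendix: Sobolev inequalities}\label{app}
The implicit constants below depend only on $\Omega$. Near $\Gamma$ we use local coordinates $(y',z)$ with $z=\phi$. There the fields $\bZ$ generate the same module as $\p_{y'}$ and $z\p_z$. Inequalities of this kind are standard in conormal spaces; see \cite{MR}.

\begin{lem}\label{prod}
We have
\begin{equation}\label{emb}
\|f\|_{L^\infty}\lesssim\|f\|_{Y^2},\qquad \|fg\|_0\lesssim\|f\|_{H^1}\|g\|_1,
\end{equation}
and only spatial derivatives are needed on the right sides. Consequently:
\begin{enumerate}
\item[(a)] $Y^2$ and $Y^3$ are algebras, stable under composition with smooth functions, and
\[
\|fg\|_{Y^3}\lesssim\|f\|_{Y^3}\|g\|_{Y^2}+\|f\|_{Y^2}\|g\|_{Y^3}.
\]
Multiplication by $f\in Y^2$ is bounded on $H^1$, $H^{-1}$ and $Y^1$, and for $\|\cdot\|_1$. Multiplication by $f\in Y^3$ is bounded for $\|\cdot\|_2$ and $\|\cdot\|_*$.
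\item[(b)] $\|[Z^\gamma,f]g\|_0\lesssim\|f\|_{Y^3}\|g\|_{|\gamma|-1}$ for $|\gamma|=1,2$. For $|\gamma|=3$ the same holds with $\|g\|_{Y^2}$. For $|\alpha|=4$, $\|[Z^\alpha;f,g]\|_0\lesssim\|f\|_{Y^3}\|g\|_{Y^3}$.
\item[(c)] $\|fg\|_{H^{-1}}\lesssim\|f\|_1\|g\|_0$, and $\|f\p g\|_{H^{-1}}\lesssim\min\big(\|f\|_{Y^2}\|g\|_0,\ \|f\|_{Y^1}\|g\|_1\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
Away from $\Gamma$, \eqref{emb} is the Sobolev embedding. Near $\Gamma$, use the trace inequality
\[
\sup_z\|f\|_{H^s_{y'}}^2\lesssim\|f\|_{L^2_zH^{s+1/2}_{y'}}\|\p_zf\|_{L^2_zH^{s-1/2}_{y'}}.
\]
The choice $s=3/2$ gives the first inequality. The choice $s=1/2$ puts $f$ in $L^\infty_zL^4_{y'}$. Since $g\in L^2_zH^1_{y'}\subset L^2_zL^4_{y'}$, this gives the second.

For (a) and (b), expand by the Leibniz and chain rules. In each product, either one factor is in $Y^2$ and the other is in $L^2$, or one is in $H^1$ and the other has finite norm $\|\cdot\|_1$. For example,
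\[
\|Z^2f\,Z^2g\|_0\lesssim\|Z^2f\|_{H^1}\|Z^2g\|_1,\qquad \|Z^2f\,\p g\|_0\lesssim\|Z^2f\|_{H^1}\|\p g\|_1 .
\]
For (c), pair with $\theta\in H^1_0$, write $\int f\,\p g\,\theta=-\int g\,(\theta\,\p f+f\,\p\theta)$, and use \eqref{emb}.
\end{proof}

\begin{lem}\label{hardy}
(a) If $f=0$ on $\Gamma$, then $\|f/\phi\|_{Y^k}\lesssim\|\p f\|_{Y^k}$ for $1\le k\le3$. For any $G$, $\|G\|_{H^{-1}}\lesssim\|\phi G\|_0$.

(b) For every $\delta>0$, $\|\p\bZ f\|_0\le\delta\|f\|_{H^2}+C_\delta\sum_{|\gamma|\le2}\|\bZ^\gamma f\|_0$.
\end{lem}
\begin{proof}
(a) Near $\Gamma$, write $f/z=\int_0^1(\p_zf)(y',sz)\,ds$. The dilation $z\mapsto sz$ commutes with $\p_t$, $\p_{y'}$ and $z\p_z$. It has norm $s^{-1/2}$ on $L^2$, which is integrable in $s$. Away from $\Gamma$, use Poincar\'e's inequality. The $H^{-1}$ bound is dual to Hardy's inequality $\|\theta/\phi\|_0\lesssim\|\theta\|_{H^1_0}$.

(b) The inequality $\|g'\|^2\le2\|g\|\,\|g''\|$ in $L^2(0,\infty)$ and Plancherel's theorem give
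\[
\|\p_z\p_{y'}f\|_0^2\lesssim\|\p_z^2f\|_0\|\p_{y'}^2f\|_0 .
\]
Also $|z\p_z^2f|\le\delta|\p_z^2f|+\delta^{-1}|z^2\p_z^2f|$. First order terms are handled by ordinary interpolation.
\end{proof}

\end{document}
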